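\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A short proof of a stronger upper bound for the\\ Ramsey number of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract:}
Let $R_k(C_{2\ell+1})$ denote the $k$-color Ramsey number of the cycle of length $2\ell+1$. Huang, Yang, and Chen (2026) obtained an explicit upper bound on it which, for fixed $\ell\ge2$, has the form $(2\ell-1)^k(k!)^{1/\ell}\e^{o(k)}$. We give a short, self-contained proof of their theorem for all $k$ and $\ell$, including its version for local colorings. The main step is the inequality
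\[
R_k(C_{2\ell+1})\le 4k\ell\bigl(1+k^{1/\ell}\bigr)^k+1,
\]
which for fixed $\ell\ge2$ is stronger than theirs by a factor $\bigl((2\ell-1)\e^{-1/\ell}\bigr)^{k-o(k)}$. The simplification and the gain have one source: we only make each color sparse, instead of eliminating it.
\end{quote}

\section{Introduction}

For a graph $H$, write $R_k(H)$ for its \emph{$k$-color Ramsey number}, the least $n$ for which the edges of $K_n$ cannot be colored with $k$ colors without creating a monochromatic $H$. For the odd cycle $C_{2\ell+1}$, the classical estimates
\[
\ell\cdot2^k+1\le R_k(C_{2\ell+1})\le2\ell\cdot(k+2)!
\]
go back to Bondy and Erd\H{o}s~\cite{BE} and to Erd\H{o}s and Graham~\cite{EG}. For fixed $k$ and large $\ell$, \L uczak, Simonovits, and Skokan~\cite{LSS} came within a factor $O(k)$ of the lower bound, and Jenssen and Skokan~\cite{JS} showed that it is the exact value. For fixed $\ell$ and large $k$ it is not, as Day and Johnson~\cite{DJ} discovered. Indeed Steiner~\cite{St}, adapting a construction of OpenAI for triangles, has shown that the growth in $k$ is superexponential.

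The recent upper bounds for fixed $\ell$ rest on a weighted deletion argument of Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om.

\begin{theorem}[Axenovich et al.~\cite{ACJMR}]\label{thm:A}
If $k,\ell\in\N$, then $R_k(C_{2\ell+1})\le(4\ell-2)^kk^{k/\ell}+1$.
\end{theorem}

Miyazaki, Mulrenin, Pohoata, and Zheng~\cite{MMPZ} replaced $k^{k/\ell}$ by $(k!)^{1/\ell}$, and Huang, Yang, and Chen~\cite{HYC} saved a further factor $2^{k-o(k)}$. Their statement uses the following notation. Call an edge-coloring \emph{$k$-local} if no vertex meets more than $k$ colors. Given $\ell\ge1$, put, for $d\ge2$ and $k\ge1$,
\[
\rho_d=\min\{\rho\ge1:1+\rho+\cdots+\rho^\ell\ge d\},\qquad
B_d=1+\rho_d+\rho_d^{-1},\qquad
P_k=2\ell(2\ell-1)^{k-1}\prod_{d=2}^kB_d.
\]

\begin{theorem}[Huang et al.~\cite{HYC}]\label{thm:local}
Let $k,\ell\in\N$. If some $k$-local edge-coloring of $K_n$ has no monochromatic $C_{2\ell+1}$, then $n\le P_k$. In particular, $R_k(C_{2\ell+1})\le\lfloor P_k\rfloor+1$.
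\end{theorem}

\begin{theorem}[Huang et al.~\cite{HYC}]\label{thm:asymp}
If $\ell\ge2$ is fixed and $k$ is large, then
\[
R_k(C_{2\ell+1})\le\frac{2\ell}{2\ell-1}(2\ell-1)^k(k!)^{1/\ell}
\exp\!\left(k^{1-1/\ell}+O_\ell\bigl(k^{1-2/\ell}+\log k\bigr)\right)+1.
\]
\end{theorem}

We reprove both theorems by way of the following bound.

\begin{theorem}\label{thm:main}
Let $k,\ell\in\N$. If some $k$-local edge-coloring of $K_n$ has no monochromatic $C_{2\ell+1}$, then
\[
n\le4k\ell\bigl(1+k^{1/\ell}\bigr)^k.
\]
\end{theorem}

Theorem~\ref{thm:main} gives Theorem~\ref{thm:asymp} at once. It is also stronger than Theorem~\ref{thm:local} whenever $\ell\ge2$ and $k\ge4$. For the other parameters, Theorem~\ref{thm:local} already follows from the classical recursion on neighborhoods.

From~\cite{ACJMR} we take the idea of a vertex weight that grows by a fixed factor whenever the vertex is freed from a color, so that it pays to delete the boundary of a slowly growing neighborhood. In~\cite{ACJMR,HYC,MMPZ}, a vertex is freed from color $c$ only when its last edge of color $c$ disappears. One must therefore pass to an independent set in that color, and this costs a factor of at least $2\ell-1$ each time. We regard the vertex as freed as soon as it leaves the \emph{$2\ell$-core} of color $c$. Breadth-first layers of depth at most $\ell$ have empty core, so every second layer can be kept in full. The edges outside the cores are few, and they are paid for only once, by the factor $4k\ell$. A similar final count of sparse leftover edges appears in~\cite{LSS}, within the regularity method.

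Section~\ref{sec:prelim} contains two facts about cores. In Section~\ref{sec:key} we state a weighted inequality, deduce Theorem~\ref{thm:main} from it, and prove it. Theorems~\ref{thm:local} and~\ref{thm:asymp} are derived in Section~\ref{sec:deduce}, and Section~\ref{sec:compare} sets the bound and its proof beside the earlier ones. No cited result is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and elementary facts}

Fix $\ell\ge1$. In an edge-colored graph $G$, the edges of color $c$ form the spanning subgraph $G_c$. For a graph $H$ and a vertex $v$, the \emph{layer} $N_H^i(v)$ is the set of vertices at distance exactly $i$ from $v$, and $N_H(v)=N_H^1(v)$. An edge meeting a layer either stays in it or goes to an adjacent layer. The length of a path is its number of edges. In a graph of minimum degree at least $t$, a path of length $t$ can be grown greedily from any vertex.

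The \emph{core} of $H$ is the union of all its subgraphs of minimum degree at least $2\ell$. It is either empty or itself of minimum degree at least $2\ell$. The core of a subgraph of $H$ is contained in the core of $H$.

\begin{lemma}\label{lem:peel}
A graph with $s$ non-isolated vertices has at most $(2\ell-1)s$ edges that are not in its core.
\end{lemma}

\begin{proof}
Delete vertices of current degree at most $2\ell-1$, one at a time, for as long as possible. All remaining edges lie in the core. At most $s$ of the deletions remove an edge, and each removes at most $2\ell-1$ edges.
\end{proof}

\subsection{Layers have empty core}

It is known that the first $\ell$ layers of a $C_{2\ell+1}$-free graph are sparse; see~\cite[Lemma~3.8]{KSV}. The method is due to Bondy and Simonovits~\cite{BS} and Verstra\"ete~\cite{V}. The form we need has a short direct proof.

\begin{lemma}\label{lem:layer}
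If $H$ is $C_{2\ell+1}$-free, $v\in V(H)$, and $0\le i\le\ell$, then $H[N_H^i(v)]$ has empty core.
\end{lemma}

\begin{proof}
Suppose that $F\subseteq H[N_H^i(v)]$ is connected and has minimum degree at least $2\ell$. In a breadth-first search tree rooted at $v$, let $r$ be the deepest common ancestor of $V(F)$. It lies $h$ levels above $F$, where $1\le h\le\ell$. Label each $x\in V(F)$ by the vertex following $r$ on the tree path from $r$ to $x$. By the choice of $r$, at least two labels occur. Vertices with different labels are joined by a tree path of length $2h$ whose interior avoids $F$. Put $t=2(\ell-h)\le2\ell-2$. Since $H$ has no $C_{2\ell+1}$, the ends of every path of length $t+1$ in $F$ have equal labels.

Let $a,b$ be two neighbors of a vertex $z$ in $F$. Grow a path of length $t$ from $z$ in $F-\{a,b\}$. Either $a$ or $b$ can be prepended to it, so both have the label of its last vertex. It follows that the ends of every path of even length in $F$ have equal labels.

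Now take any edge $xy$ of $F$, and grow a path of length $t$ from $y$ in $F-x$. Its last vertex has the label of $y$, since $t$ is even, and the label of $x$, since $x$ can be prepended. Thus adjacent vertices have equal labels. As $F$ is connected, only one label occurs, a contradiction.
\end{proof}

\section{A key weighted inequality}\label{sec:key}

Let $G$ be a copy of $K_n$ with a $k$-local edge-coloring and no monochromatic $C_{2\ell+1}$, and put $\lambda=k^{1/\ell}$. For $x\in U\subseteq V(G)$, let $d_U(x)$ be the number of colors $c$ such that $x$ lies in the core of $G_c[U]$. Define
\[
W(U)=\sum_{x\in U}(1+\lambda)^{-d_U(x)}.
\]

\begin{theorem}\label{thm:key}
Every $U\subseteq V(G)$ satisfies $W(U)\le4k\ell$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $U=V(G)$. Then $d_U(x)\le k$ for all $x$, so $n(1+\lambda)^{-k}\le W(U)\le4k\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:key}}

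Choose $U$ to maximize $W(U)$; it is nonempty. Write $w(x)=(1+\lambda)^{-d_U(x)}$, and let $w(S)$ be the total weight of a set $S\subseteq U$. Let $H_c$ be the core of $G_c[U]$, and let $X=\bigcup_cV(H_c)$.

\begin{claim}\label{cl:light}
If $v\in V(H_c)$, then $\displaystyle w\bigl(N_{H_c}(v)\bigr)\le\frac{\lambda}{1+\lambda}\cdot\frac{w(X)}k$.
\end{claim}

\begin{proof}
Let $S_i$ be the union of the layers $N_{H_c}^j(v)$ with $0\le j\le i$ and $j\equiv i\pmod2$. Then $S_1=N_{H_c}(v)$, the sets $S_i$ and $S_{i+1}$ are disjoint, and every edge of $H_c$ that leaves $S_i$ ends in $S_{i+1}$.

Let $1\le i\le\ell$ and $U'=U\setminus S_{i+1}$. The core of $G_c[U']$ is a subgraph of $H_c-S_{i+1}$. Each component of $H_c-S_{i+1}$ that meets $S_i$ lies in a single layer of depth at most $\ell$, and so has empty core by Lemma~\ref{lem:layer}. Hence, on passing from $U$ to $U'$, all vertices of $S_i$ leave the core of color $c$, while no vertex enters any core. Therefore
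\[
W(U')\ge W(U)-w(S_{i+1})+\lambda w(S_i).
\]
The maximality of $W(U)$ gives $w(S_{i+1})\ge\lambda w(S_i)$ for $1\le i\le\ell$, and so
\[
w(X)\ge w(S_\ell)+w(S_{\ell+1})\ge(\lambda^{\ell-1}+\lambda^\ell)\,w(S_1)=k\,\frac{1+\lambda}{\lambda}\,w(S_1).\qedhere
\]
\end{proof}

Call an edge of $G[U]$ \emph{loose} if it is not in the core of its own color. Each vertex is non-isolated in at most $k$ colors, so Lemma~\ref{lem:peel} shows that there are at most $(2\ell-1)k|U|$ loose edges. Some $v\in U$ is therefore incident with at most $(4\ell-2)k$ of them. Let $Y$ consist of $v$ and the other ends of these edges, so that $|Y|\le4k\ell$.

Since $G$ is complete, $U\setminus Y$ is the union of the sets $N_{H_c}(v)$ over the at most $k$ colors with $v\in V(H_c)$. Thus $U\setminus Y=X\setminus Y$, and Claim~\ref{cl:light} gives $w(X\setminus Y)\le\frac{\lambda}{1+\lambda}w(X)$. Equivalently, $w(X\setminus Y)\le\lambda w(X\cap Y)$. Vertices of $X$ have weight at most $1/(1+\lambda)$ and the others have weight $1$, so
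\[
W(U)=w(Y)+w(X\setminus Y)\le w(Y\setminus X)+(1+\lambda)\,w(X\cap Y)\le|Y|\le4k\ell.
\]
This proves Theorem~\ref{thm:key}. \qed

\section{Proofs of Theorems~\ref{thm:local} and~\ref{thm:asymp}}\label{sec:deduce}

Write $Q_k=4k\ell(1+k^{1/\ell})^k$ for the bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
A coloring with $k$ colors is $k$-local. Using $1+x\le\e^x$ and $k^k\le\e^kk!$, we obtain
\begin{equation}\label{eq:asymp}
R_k(C_{2\ell+1})-1\le Q_k=4k\ell\,k^{k/\ell}\bigl(1+k^{-1/\ell}\bigr)^k\le4k\ell\,\e^{k/\ell}(k!)^{1/\ell}\exp\bigl(k^{1-1/\ell}\bigr).
\end{equation}
This suffices, since $4k\ell=\exp(O_\ell(\log k))$ and $\e^{1/\ell}<2\ell-1$ for $\ell\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
All we need about $B_d$ is that
\[
B_d\ge3\qquad\text{and}\qquad B_d\ge d^{1/\ell}.
\]
These hold because $\rho_d+\rho_d^{-1}\ge2$ and $(1+\rho_d)^\ell\ge1+\rho_d+\cdots+\rho_d^\ell\ge d$.

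\medskip
\noindent\textbf{Case 1: $\ell\ge2$ and $k\ge4$.}
By Theorem~\ref{thm:main}, it is enough to check that $Q_k<P_k$. We have $Q_4\le16\ell\cdot3^4<2\ell\cdot9^3\le P_4$. For $k\ge5$, the inequalities $1+k^{1/\ell}\le\frac43B_k$ and $\frac{1+k^{1/\ell}}{1+(k-1)^{1/\ell}}\le\bigl(\frac k{k-1}\bigr)^{1/\ell}$ give
\[
\frac{Q_k}{Q_{k-1}}\le\frac k{k-1}\bigl(1+k^{1/\ell}\bigr)\Bigl(\frac k{k-1}\Bigr)^{(k-1)/\ell}
\le\frac54\cdot\frac43B_k\cdot\sqrt{\e}<3B_k\le\frac{P_k}{P_{k-1}}.
\]

\medskip
\noindent\textbf{Case 2: $\ell=1$ or $k\le3$.}
Here the classical factorial bound (compare~\cite{BE,EG}) is enough. Let $n_k$ be the largest $n$ satisfying the hypothesis. A $1$-local coloring of a complete graph has only one color, so $n_1=2\ell=P_1$.

Let $k\ge2$, and fix a vertex $v$ and a color $c$ at $v$. The subgraph of $G_c$ induced by $N_{G_c}(v)$ has no path of length $2\ell-1$. Each of its nonempty subgraphs thus has a vertex of degree at most $2\ell-2$, so it splits into $2\ell-1$ independent sets. On each of these sets the coloring is $(k-1)$-local. Hence $n_k\le1+k(2\ell-1)n_{k-1}$, which gives $n_k+1\le k(2\ell-1)(n_{k-1}+1)$. In the present case $B_2\ge3$ and $B_d\ge d$ for $3\le d\le k$, so
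\[
n_k<(2\ell+1)(2\ell-1)^{k-1}k!\le2\ell(2\ell-1)^{k-1}\cdot\tfrac32\,k!\le P_k.\qedhere
\]
\end{proof}

\section{Comparison with the earlier bounds}\label{sec:compare}

For fixed $\ell\ge2$, each of the recent bounds has the form $b^k(k!)^{1/\ell}\e^{o(k)}$. The base $b$ equals $(4\ell-2)\e^{1/\ell}$ in Theorem~\ref{thm:A}, $4\ell-2$ in~\cite{MMPZ}, and $2\ell-1$ in Theorem~\ref{thm:asymp}. By~\eqref{eq:asymp}, Theorem~\ref{thm:main} has $b=\e^{1/\ell}$, which tends to $1$ as $\ell$ grows. The factor $(k!)^{1/\ell}$ is not improved.

Theorem~\ref{thm:main} is also effective for long cycles. If $\ell\ge k\log k$, then $(1+k^{1/\ell})^k\le2^kk^{k/\ell}\le\e\,2^k$, and so
\[
R_k(C_{2\ell+1})\le4\e k\ell\cdot2^k+1.
\]
Up to an absolute constant this is the bound of~\cite{LSS}, now with an explicit range of $\ell$ and without the regularity lemma.

As for the proofs, the argument of~\cite{HYC} needs a separate multiplier for each color degree, a second-order recurrence on layer weights, three deletion operations, and the layer-coloring theorem of Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}. It then reaches Theorem~\ref{thm:asymp} through an asymptotic expansion of $\rho_d$. The proof of Theorem~\ref{thm:main} uses one multiplier, one deletion, and the resulting inequality $w(S_{i+1})\ge\lambda w(S_i)$. The numbers $\rho_d$ appear only when the two bounds are compared.

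\begin{thebibliography}{99}

\bibitem{ACJMR}
M. Axenovich, W. Cames van Batenburg, O. Janzer, L. Michel, and M. Rundstr\"om, An improved upper bound for the multicolour Ramsey number of odd cycles, \emph{J. Combin. Theory Ser. B} 179 (2026), 293--298.

\bibitem{BE}
J. A. Bondy and P. Erd\H{o}s, Ramsey numbers for cycles in graphs, \emph{J. Combin. Theory Ser. B} 14 (1973), 46--54.

\bibitem{BS}
J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{DJ}
A. N. Day and J. R. Johnson, Multicolour Ramsey numbers of odd cycles, \emph{J. Combin. Theory Ser. B} 124 (2017), 56--63.

\bibitem{EFRS}
P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, On cycle-complete graph Ramsey numbers, \emph{J. Graph Theory} 2 (1978), 53--64.

\bibitem{EG}
P. Erd\H{o}s and R. L. Graham, On partition theorems for finite graphs, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 515--527.

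\bibitem{HYC}
T. Huang, J. Yang, and Y. Chen, New upper bound for the Ramsey number of odd cycles, arXiv:2608.01921 (2026).

\bibitem{JS}
M. Jenssen and J. Skokan, Exact Ramsey numbers of odd cycles via nonlinear optimisation, \emph{Adv. Math.} 376 (2021), 107444.

\bibitem{KSV}
P. Keevash, B. Sudakov, and J. Verstra\"ete, On a conjecture of Erd\H{o}s and Simonovits: even cycles, \emph{Combinatorica} 33 (2013), 699--732; numbering as in arXiv:1107.4715.

\bibitem{LSS}
T. \L uczak, M. Simonovits, and J. Skokan, On the multi-colored Ramsey numbers of cycles, \emph{J. Graph Theory} 69 (2012), 169--175.

\bibitem{MMPZ}
R. Miyazaki, E. Mulrenin, C. Pohoata, and M. Zheng, Improved Ramsey bounds for generalized Schur equations, arXiv:2605.15147 (2026).

\bibitem{St}
R. Steiner, Multicolor Ramsey numbers of odd cycles are superexponential, arXiv:2608.02537 (2026).

\bibitem{V}
J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.

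\end{thebibliography}

\end{document}
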